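\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[Escape of energy and observability]
{Virial identity, escape of energy and observability inequalities for Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the observability inequality of Huang and Soffer at two points in time for Schr\"odinger equations with repulsive potentials. There are two steps. The virial identity shows that a fixed fraction of the \emph{energy} of a localized state leaves an expanding ball. An iteration going back to Krein and Lax then transfers this information from the energy norm to the $L^2$ norm. No spectral decomposition or minimal velocity estimate is needed. The constants are absolute, and the result covers a larger class of potentials, including the repulsive Coulomb potential.
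\end{abstract}

\maketitle

\section{Introduction}

Wang, Wang and Zhang \cite{WWZ} discovered that a solution of the free Schr\"odinger equation is controlled by its values outside two balls at two times. Namely, if $u(\cdot,t)=e^{it\Delta}u_0$ with $u_0\in L^2(\R^n)$, then for $r_1,r_2>0$ and $t_2>t_1\ge0$,
\begin{equation}\label{free}
\|u_0\|^2\le C_ne^{C_n\frac{r_1r_2}{t_2-t_1}}
\left(\int_{|x|\ge r_1}|u(x,t_1)|^2\,dx+\int_{|x|\ge r_2}|u(x,t_2)|^2\,dx\right).
\end{equation}
They use the explicit kernel of $e^{it\Delta}$ to reduce \eqref{free} to the uncertainty principle of Nazarov and Jaming \cite{Naz,Jam}.

Huang and Soffer \cite{HS} took up the same question for $H=-\Delta+V$, $n\ge3$, where the kernel is not explicit. Put $V_R=R^2V(R\,\cdot)$. In addition to a Kato class condition, they assume that there are constants $a_k,b_k>0$, with $a_0<1$, such that for all $R>0$ and $f\in H^2(\R^n)$,
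\begin{equation}\label{HSV}
\|((x\cdot\nabla)^kV_R)f\|\le\frac{a_k}2\|\Delta f\|+b_k\|f\|\quad(k=0,1,2),
\qquad x\cdot\nabla V_R\le0.
\end{equation}
Their main theorem \cite[Theorem 3.1]{HS} provides $\sigma,T_0>0$ such that $u(\cdot,t)=e^{-itH}u_0$ satisfies
\begin{equation}\label{HSobs}
\|u_0\|^2\le C\left(\int_{|x|\ge r/\sqrt{T_0}}|u(x,t_1)|^2\,dx
+\int_{|x|\ge\sqrt{T_0}\,\sigma(t_2-t_1)/r}|u(x,t_2)|^2\,dx\right)
\end{equation}
whenever $r>0$ and $t_2-t_1>r^2$, with $C$ depending only on $n$. Their argument removes low energies by an uncertainty principle for $H$ and splits the rest of the spectrum dyadically. To each piece it applies the minimal velocity estimates of \cite{SS,HSS}, which have to be made uniform in the energy and in the scale $R$. The pieces are then reassembled by commuting spatial and spectral cutoffs.

Inequalities of this type have since been obtained for the harmonic oscillator \cite{HWW}, for inverse-square potentials in dimension one \cite{XWD}, for nonlinear equations \cite{WLH}, and for the free equation with other observation sets \cite{LY}. D'Ancona and Fiorletta \cite{DF} treat arbitrary compact sets and wide classes of potentials by compactness and unique continuation. Their constant depends on the sets, the time and the potential, so their result does not give the uniform bound \eqref{HSobs}. They also note that an elementary argument works at large times if a dispersive estimate for $e^{-itH}$ is known. No such estimate is assumed in \cite{HS} or here.

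The purpose of this paper is to prove \eqref{HSobs} by elementary means. We show in Theorem \ref{main} that the constant in \eqref{free} can be replaced by $100$ for $e^{-itH}$, provided $r_1r_2\le\sigma(t_2-t_1)$ with an absolute $\sigma>0$. This gives \eqref{HSobs} for every $T_0$. The Kato class condition, the case $k=2$ of \eqref{HSV} and the restriction $t_2-t_1>r^2$ are not needed.

Let us describe the key idea. What must be shown is that the operator
\[
S=\varphi_a\,e^{itH}\varphi_b\,e^{-itH}\varphi_a
\]
is a strict contraction of $L^2$, uniformly for $t\gg ab$. Here $\varphi_a,\varphi_b$ are cutoffs to balls of radii $a\le b$. In $L^2$ this is awkward: the virial identity weights each part of the solution by its energy, so it cannot exclude that only a tiny, very fast part of the mass escapes. We therefore estimate $S$ in the \textbf{energy norm}, for which this weighting is the right one. The virial identity and the Cauchy--Schwarz inequality show that a ninth of the energy escapes, and so $S$ is a strict contraction in that norm. Hence $S^kf$ decays geometrically in the energy norm, and by Hardy's inequality also in $L^2$. As $S$ is \textbf{self-adjoint} on $L^2$, the rate of decay bounds its norm.

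Each ingredient is classical, and our contribution is the way they are combined. Hardy's inequality and the positive commutator with the generator of dilations \cite{Mo} are already the starting points of \cite{HS}. For the virial identity see \cite{Gl}. The passage between two norms for a symmetric operator is due to Krein \cite{Kr} and Lax \cite{Lax}, and the reduction to a product of two projections is standard \cite{AB,HJ}. Lower bounds for exterior energy are familiar from the wave equation \cite{DKM}. The only inequalities we quote without proof are those of Hardy and Heinz, and the latter serves only to restate \eqref{HSV} in terms of quadratic forms.

Section \ref{sec2} contains the tools. In Section \ref{sec3} we prove the observability inequality and its fractional counterpart \cite[Theorem 3.2]{HS}, and we check that a bound on $r_1r_2/(t_2-t_1)$ is necessary. Section \ref{sec4} records the consequences for unique continuation and control. The virial identity is proved in the appendix.

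\section{Main tools}\label{sec2}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, $\langle f,g\rangle=\int\bar fg\,dx$, and $\chi(\Omega)$ for multiplication by the indicator of $\Omega$. Except in Theorem \ref{frac}, $n\ge3$.

We assume that $V$ and the distribution $W=x\cdot\nabla V$ are locally integrable functions, and that for some $M<\infty$ and all $f\in H^1=H^1(\R^n)$,
\begin{equation}\label{V}
V\ge0,\qquad \int(V+|W|)|f|^2\,dx\le M\|f\|_{H^1}^2,\qquad
\int(V+W)|f|^2\,dx\le\|\nabla f\|^2.
\end{equation}
Lemma \ref{class} below shows that \eqref{HSV} implies \eqref{V}. The constant $M$ enters none of the final estimates.

Let $H=-\Delta+V$ be the self-adjoint operator of the closed form
\[
\|f\|_E^2=\int\big(|\nabla f|^2+V|f|^2\big)\,dx,\qquad f\in H^1.
\]
Since $\|f\|_E=\|H^{1/2}f\|$, the group $e^{-itH}$ maps $H^1$ to itself and preserves both $\|\cdot\|$ and $\|\cdot\|_E$.

\subsection{Uncertainty principle}

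We use the uncertainty principle in the form of Hardy's inequality,
\begin{equation}\label{hardy}
\big\||x|^{-1}f\big\|\le\frac2{n-2}\|\nabla f\|\le2\|f\|_E,\qquad f\in H^1.
\end{equation}
In particular,
\begin{equation}\label{ball}
\|f\|\le2a\|f\|_E\qquad\text{if $f\in H^1$ vanishes for $|x|\ge a$.}
\end{equation}
It also shows that the usual logarithmic cutoff costs little energy. For $a>0$ set
\[
\varphi_a(x)=\min\Big\{1,\ \frac1{200}\log^+\frac a{|x|}\Big\}.
\]
This Lipschitz function takes values in $[0,1]$, equals $1$ for $|x|\le e^{-200}a$, vanishes for $|x|\ge a$, and satisfies $|\nabla\varphi_a|\le(200|x|)^{-1}$.

\begin{lemma}\label{cut}
For $f\in H^1$ and $a>0$,
\[
\|\varphi_af\|_E\le\Big(\|f\|_E^2-\|\chi(|x|\ge a)\nabla f\|^2\Big)^{1/2}+0.01\|f\|_E\le1.01\|f\|_E.
\]
\end{lemma}

\begin{proof}
By the product rule and the triangle inequality,
\[
\|\varphi_af\|_E\le\Big(\int_{|x|<a}\big(|\nabla f|^2+V|f|^2\big)\,dx\Big)^{1/2}+\|f\nabla\varphi_a\|.
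\]
Use $V\ge0$ in the first term and \eqref{hardy} in the second.
\end{proof}

We also recall the standard way to deduce an uncertainty inequality from a norm bound.

\begin{lemma}\label{proj}
Let $P,Q$ be orthogonal projections with $\|QP\|\le q<1$. Then for all $f$,
\[
(1-q)\|f\|^2\le\|(1-P)f\|^2+\|(1-Q)f\|^2.
\]
\end{lemma}

\begin{proof}
Let $N=\|Pf\|^2+\|Qf\|^2=\langle f,Pf+Qf\rangle$. Since $2|\langle Qf,Pf\rangle|\le2q\|Qf\|\|Pf\|\le qN$, we have $N^2\le\|f\|^2\|Pf+Qf\|^2\le(1+q)N\|f\|^2$. Thus $2\|f\|^2-N\ge(1-q)\|f\|^2$, which is the claim.
\end{proof}

\subsection{Escape of energy}

Let $f\in H^1$ with $xf\in L^2$, and put
\[
u(t)=e^{-itH}f,\qquad J(t)=\Im\int\overline{u(t)}\;x\cdot\nabla u(t)\,dx.
\]
The classical identities $\frac d{dt}\|xu\|^2=4J$ and $J'=2\|\nabla u\|^2-\int W|u|^2\,dx$, together with the last condition in \eqref{V}, give
\begin{equation}\label{virial}
\|xu(t)\|\le\|xf\|+2t\|f\|_E,\qquad J(t)-J(0)\ge t\|f\|_E^2\qquad(t\ge0).
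\end{equation}
See Lemma \ref{app} for the proof at our level of regularity. The second inequality makes the outward flux grow linearly, and the first limits how far out it can be carried. Comparing the two, as in the Paley--Zygmund inequality, gives the only propagation estimate we need.

\begin{lemma}\label{escape}
Assume \eqref{V}. Let $0<a\le b$ and $t\ge14ab$. If $f\in H^1$ vanishes for $|x|\ge a$, then
\[
\|\chi(|x|\ge b)\nabla e^{-itH}f\|\ge\tfrac13\|f\|_E.
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_E=1$ and call the left side $m$. By \eqref{ball},
\[
|J(0)|\le\|xf\|\le b\|f\|\le2ab\le t/7.
\]
Split the integral defining $J(t)$ at $|x|=b$. The Cauchy--Schwarz inequality and the first part of \eqref{virial} give
\[
J(t)\le b\|f\|+m\|xu(t)\|\le\frac t7+\frac{15t}7\,m.
\]
The second part of \eqref{virial} gives $J(t)\ge6t/7$. Hence $m\ge1/3$.
\end{proof}

We turn to examples. The potentials $V=Z|x|^{-\alpha}$ with $Z>0$ and $1\le\alpha\le2$ satisfy \eqref{V}, by Hardy's inequality and because $V+W=(1-\alpha)V\le0$. So do all the potentials of \cite{HS}.

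\begin{lemma}\label{class}
Condition \eqref{HSV} implies \eqref{V}.
\end{lemma}

\begin{proof}
Apply \eqref{HSV} to $f(R\,\cdot)$, change variables and let $R\to\infty$. The terms containing $b_k$ disappear, leaving $\|Vf\|\le\frac{a_0}2\|\Delta f\|$ and $\|Wf\|\le\frac{a_1}2\|\Delta f\|$. Heinz's inequality \cite{He} states that if $A,B\ge0$ are self-adjoint, $D(B)\subset D(A)$ and $\|Af\|\le\|Bf\|$ on $D(B)$, then the same holds for $A^{1/2},B^{1/2}$. Therefore
\begin{equation}\label{forms}
\int|V||f|^2\,dx\le\frac{a_0}2\|\nabla f\|^2,\qquad
\int|W||f|^2\,dx\le\frac{a_1}2\|\nabla f\|^2,\qquad f\in H^1.
\end{equation}
As $a_0<1$ and $W\le0$, both integral bounds in \eqref{V} follow. By the definition of $W$,
\begin{equation}\label{dil}
V(R\,\cdot)-V=\int_1^RW(\lambda\,\cdot)\,\frac{d\lambda}\lambda\qquad\text{in }L^1_{\rm loc},
\end{equation}
so $V\ge V(R\,\cdot)$ for $R\ge1$. Rescaling \eqref{forms} gives $\int|V(Rx)||f|^2\,dx\le R^{-2}\|\nabla f\|^2$. Thus $V(R\,\cdot)\to0$ in $L^1_{\rm loc}$ as $R\to\infty$, and $V\ge0$.
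\end{proof}

\section{Observability inequalities for Schr\"odinger type equations}\label{sec3}

\subsection{Observability inequalities}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $\sigma>0$ with the following property. Let $n\ge3$, let $V$ satisfy \eqref{HSV} or, more generally, \eqref{V}, and let $u(\cdot,t)=e^{-itH}u_0$ with $u_0\in L^2(\R^n)$. If $r_1,r_2>0$, $t_2>t_1\ge0$ and $r_1r_2\le\sigma(t_2-t_1)$, then
\begin{equation}\label{obs}
\|u_0\|^2\le100\left(\int_{|x|\ge r_1}|u(x,t_1)|^2\,dx+\int_{|x|\ge r_2}|u(x,t_2)|^2\,dx\right).
\end{equation}
In particular, \eqref{HSobs} holds with $C=100$ for all $r,T_0>0$ and all $t_2>t_1\ge0$.
\end{theorem}

\begin{proof}
Since $\overline{u(x,t_1+t_2-t)}$ is a solution with the same norm, we may assume $r_1\le r_2$. Put
\[
\sigma=e^{-400}/14,\qquad t=t_2-t_1,\qquad a=e^{200}r_1,\qquad b=e^{200}r_2,
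\]
so that $a\le b$ and $t\ge14ab$. The operator
\[
S=\varphi_a\,e^{itH}\varphi_b\,e^{-itH}\varphi_a
\]
is bounded and self-adjoint on $L^2$, and it maps $H^1$ to itself.

We first estimate $S$ in the energy norm. The two propagators preserve this norm. By Lemma \ref{cut}, each factor $\varphi_a$ multiplies it by at most $1.01$. The factor $\varphi_b$ acts on a function of the form $e^{-itH}\varphi_af$, so by Lemmas \ref{escape} and \ref{cut} it multiplies the norm by at most $\sqrt{8/9}+0.01<0.96$. Since $1.01^2\cdot0.96<0.98$,
\begin{equation}\label{contr}
\|Sf\|_E\le0.98\,\|f\|_E,\qquad f\in H^1.
\end{equation}

Next we pass to $L^2$ by the argument of Krein and Lax. Let $f\in H^1$ with $\|f\|=1$. By self-adjointness, $\|S^kf\|^2=\langle f,S^{2k}f\rangle\le\|S^{2k}f\|$. Moreover, $S^kf$ vanishes for $|x|\ge a$. Hence for $k=1,2,4,8,\dots$, by \eqref{ball} and \eqref{contr},
\[
\|Sf\|^k\le\|S^kf\|\le2a\|S^kf\|_E\le2a\,(0.98)^k\|f\|_E.
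\]
Taking $k$-th roots and letting $k\to\infty$ gives $\|Sf\|\le0.98$. By density, $\|S\|_{L^2\to L^2}\le0.98$.

Finally, let $P=\chi(|x|<r_1)$ and $Q=e^{itH}\chi(|x|<r_2)e^{-itH}$. We have $\varphi_aP=P$ and $\chi(|x|<r_2)\le\varphi_b$. So for $f\in L^2$,
\[
\|QPf\|^2\le\langle Pf,SPf\rangle\le0.98\|f\|^2\le0.99^2\|f\|^2.
\]
Lemma \ref{proj} with $q=0.99$ and $f=u(\cdot,t_1)$ yields \eqref{obs}. The two radii in \eqref{HSobs} have product $\sigma(t_2-t_1)$, which gives the last assertion.
\end{proof}

\begin{remark}
(i) We have not tried to optimize $\sigma$. The proof shows only that a fixed fraction of the mass escapes. This is all that observability requires, but it does not recover the decay rates of \cite{SS,HSS}.

(ii) Parts of \cite{HS} use the normalization $-\frac12\Delta+V=\frac12(-\Delta+2V)$. By \eqref{forms}, the potential $2V$ also satisfies \eqref{V} when \eqref{HSV} holds. So that operator is covered too, with $\sigma/2$ in place of $\sigma$.
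\end{remark}

The fractional counterpart \cite[Theorem 3.2]{HS} is also derived there from minimal velocity estimates. It follows directly from Lemma \ref{proj} and one integration by parts, of the kind used in \cite[Section 3.2]{HS} to discuss sharpness.

\begin{theorem}\label{frac}
Let $n\ge1$, $s\ge1$, $H=(-\Delta)^{s/2}$ and $u(\cdot,t)=e^{-itH}u_0$ with $u_0\in L^2(\R^n)$. There are $\sigma,T_0>0$, depending only on $n$ and $s$, such that for $r>0$, $t_1\ge0$ and $t_2-t_1>r^sT_0$,
\[
\|u_0\|^2\le2\left(\int_{|x|\ge r}|u(x,t_1)|^2\,dx+\int_{|x|\ge\sigma(t_2-t_1)/r^{s-1}}|u(x,t_2)|^2\,dx\right).
\]
\end{theorem}

\begin{proof}
By scaling and time translation, assume $r=1$, $t_1=0$ and $t_2=t>T_0$. By Lemma \ref{proj} and density, it is enough to bound
\[
\langle g,e^{-itH}f\rangle=\int e^{-it|\xi|^s}\,\overline{\hat g}\,\hat f\,d\xi
\]
in modulus by $1/2$, for $f\in C_0^\infty(|x|<1)$ and $g\in C_0^\infty(|x|<\sigma t)$ of norm one. Here the Fourier transform is unitary.

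Since $\|\hat f\|_\infty\le C_n$, there is $\delta=\delta(n)>0$ with $\|\hat f\|_{L^2(|\xi|\le2\delta)}\le1/4$. Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ for $|\xi|\le\delta$ and to $1$ for $|\xi|\ge2\delta$. The part of the integral with weight $1-\psi$ has modulus at most $1/4$.

The vector field $\Phi=\psi\,\xi/(s|\xi|^s)$ satisfies $\Phi\cdot\nabla e^{-it|\xi|^s}=-it\psi e^{-it|\xi|^s}$. Because $s\ge1$, the constant $K=\|\Phi\|_\infty+\|\operatorname{div}\Phi\|_\infty$ is finite. Integrating by parts, we bound the part with weight $\psi$ by
\[
\frac1t\int\big|\operatorname{div}(\Phi\,\overline{\hat g}\,\hat f)\big|\,d\xi
\le\frac{\|\operatorname{div}\Phi\|_\infty+\|\Phi\|_\infty(\|xf\|+\|xg\|)}t
\le K\Big(\frac1t+\sigma\Big).
\]
This is at most $1/4$ if $T_0=1/\sigma=8K$.
\end{proof}

\subsection{Sharpness of the condition on the radii}

No uniform constant is possible in \eqref{obs} unless $r_1r_2/(t_2-t_1)$ stays bounded. Indeed, take $V=0$, $t_1=0$, $t_2=t$ and
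\[
u_0(x)=\exp\Big(-\frac{i|x|^2}{4t}-\frac{r_2|x|^2}{4tr_1}\Big).
\]
Then $|u(x,t)|$ is a constant multiple of $\exp(-r_1|x|^2/(4tr_2))$. Each of the two integrals in \eqref{obs} therefore equals
\[
\pi^{-n/2}\|u_0\|^2\int_{|y|^2\ge r_1r_2/(2t)}e^{-|y|^2}\,dy,
\]
which is $o(\|u_0\|^2)$ as $r_1r_2/t\to\infty$.

\section{Applications}\label{sec4}

The applications to $-\Delta+V$ in \cite[Section 4]{HS} extend to the class \eqref{V}. We assume \eqref{V} throughout this section and take $\sigma$ from Theorem \ref{main}. Unique continuation is immediate from \eqref{obs}.

\begin{corollary}
Let $u(\cdot,t)=e^{-itH}u_0$ and $r_1r_2\le\sigma(t_2-t_1)$. If $u(\cdot,t_j)$ is supported in $\{|x|\le r_j\}$ for $j=1,2$, then $u\equiv0$.
\end{corollary}

Impulse controllability follows by the usual duality, as in \cite{WWZ,HS}.

\begin{corollary}
Let $0<\tau_1<\tau_2<T$ and $r_1r_2\le\sigma(\tau_2-\tau_1)$. For all $u_0,u_T\in L^2$ there are $h_1,h_2\in L^2$ such that the solution of
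\[
i\partial_tu-Hu=\sum_{j=1}^2\delta_{t=\tau_j}\,\chi(|x|\ge r_j)h_j,\qquad u(\cdot,0)=u_0,
\]
satisfies $u(\cdot,T)=u_T$, and $\|h_1\|^2+\|h_2\|^2\le100\|u_T-e^{-iTH}u_0\|^2$.
\end{corollary}

\begin{proof}
We have $u(\cdot,T)=e^{-iTH}u_0+Lh$, where $Lh=-i\sum_je^{-i(T-\tau_j)H}\chi(|x|\ge r_j)h_j$. Theorem \ref{main} says that $LL^*\ge1/100$. Put $w=u_T-e^{-iTH}u_0$ and $h=L^*(LL^*)^{-1}w$. Then $Lh=w$ and $\|h\|^2=\langle w,(LL^*)^{-1}w\rangle\le100\|w\|^2$.
\end{proof}

\appendix
\section{Virial estimates}

\begin{lemma}\label{app}
Assume \eqref{V}. If $f\in H^1$ and $xf\in L^2$, then $u(t)=e^{-itH}f$ satisfies \eqref{virial}.
\end{lemma}

\begin{proof}
We have $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$, which justifies the time derivatives below. For $\rho=\min\{|x|,N\}$,
\[
\frac d{dt}\|\rho u\|^2=2\Im\langle\rho^2u,Hu\rangle
=4\Im\int\rho\,\bar u\,\nabla\rho\cdot\nabla u\,dx\le4\|\rho u\|\,\|f\|_E.
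\]
Hence $\|\rho u(t)\|\le\|\rho f\|+2t\|f\|_E$. Letting $N\to\infty$ gives the first inequality.

For the second, let $U_Rv=R^{n/2}v(R\,\cdot)$. These operators are unitary on $L^2$ and strongly continuous in $R$ on $H^1$, and $U_RHU_R^{-1}=-R^{-2}\Delta+V(R\,\cdot)$. By \eqref{dil}, which holds whenever $V,W\in L^1_{\rm loc}$,
\begin{align*}
\frac d{dt}\Im\langle u,U_Ru\rangle
&=\Re\big\langle u,(H-U_RHU_R^{-1})U_Ru\big\rangle\\
&=(1-R^{-2})\Re\langle\nabla u,\nabla U_Ru\rangle
-\Re\int_1^R\langle U_{1/\lambda}u,WU_{R/\lambda}u\rangle\,\frac{d\lambda}\lambda.
\end{align*}
Integrate over $[0,t]$, divide by $R-1$ and let $R\downarrow1$. On the right, dominated convergence applies because $W$ is a bounded form on $H^1$. On the left, since $xu\in L^2$, we may use
\[
R\,\frac d{dR}\langle u,U_Rv\rangle=\frac n2\langle u,U_Rv\rangle+\langle xu,\nabla U_Rv\rangle.
\]
This formula is clear for $v\in C_0^\infty$ and extends to $v\in H^1$ by density. At $v=u$ and $R=1$ its imaginary part is $J$. We obtain
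\[
J(t)-J(0)=\int_0^t\Big(2\|\nabla u(\tau)\|^2-\int W|u(\tau)|^2\,dx\Big)\,d\tau.
\]
By the last condition in \eqref{V}, the integrand is at least $\|u(\tau)\|_E^2=\|f\|_E^2$.
\end{proof}

\end{document}
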